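# Bimodular Gravity: A Function of Integration and a Stable Phantom Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bimodular gravity fixes the volume elements of two disformally related metrics. In a homogeneous universe without matter, it is known to allow a phantom crossing seen only in the matter frame. We ask whether such a crossing can be stable, coexist with matter, and respect the measured speed of gravitational waves. Integrating the constraints, we find that the cosmological constant of unimodular gravity becomes a whole function of integration, and that the scalar does propagate. For the constant positive disformal coupling studied so far, no phantom phase is stable. For a negative, field-dependent coupling, every expansion history that is non-phantom at late times is realised exactly, with universally coupled matter, no ghost or gradient instability, and gravitational waves that are luminal at late times to any accuracy. Up to equality, the late-time condition is also necessary. We give an explicit solution with subluminal perturbations for a history close to the DESI best fit. A sum rule shows that this history requires gravity to have been at least 0.7% slower than light at redshift 1.5.

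## 1 Introduction

DESI data, combined with the CMB and supernovae, favour a dark energy density that first grew and is now falling [1]. Its equation of state would then have crossed $w=-1$ from below, which a single minimally coupled k-essence field cannot do stably [2]. Any modification of gravity invoked instead must face GW170817, which bounds the speed of gravitational waves at redshifts $z\lesssim0.01$ by $-3\times10^{-15}\le c_T-1\le7\times10^{-16}$ [3].

Hallam and Magueijo [4] proposed a geometric mechanism for the crossing. Their *bimodular gravity* imposes a unimodular constraint on both the Einstein metric and a disformally related matter metric. When the ratio $\nu$ of the two volume elements evolves, the expansion can cross the phantom divide in the matter frame without doing so in the Einstein frame. Their result concerns the background, with a constant positive coupling and no matter. Perturbations, matter, and the origin of the prescribed $\nu$ were left open.

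There is reason to doubt that the mechanism survives these additions. Matter-frame phantom behaviour in disformal theories has been tied to a singularity of the disformal map [5], and stability forbids the observed direction of crossing in a broad class of shift-symmetric dark sectors [6]. Stable crossings do exist in Horndeski gravity [7], where there are enough free functions to design the background and stability conditions separately [8]. The bimodular action, however, has only one free coupling function.

We show that the outcome is decided by the sign of that coupling. Positive couplings are excluded, by instability or by GW170817. Negative couplings reproduce, stably, any history that is non-phantom at late times, and the late-time luminality of gravity selects the observed direction of crossing. Both results rest on an exact integration of the constraints, which also revises the conclusion of [4] that the scalar does not propagate.

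Sec. 2 recalls the theory and adds matter. Sec. 3 integrates the constraints, and Sec. 4 derives the cosmological equations and stability conditions. Sec. 5 determines which crossings are stable, and Sec. 6 concludes.

We use signature $(-+++)$, set $8\pi G=c=1$, and write $X=-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. A prime denotes $d/d\ell$, where $\ell=\ln a$ vanishes today.

## 2 Preliminaries

### 2.1 Bimodular Gravity

The matter metric and the relative volume element are

$$
\hat g_{\mu\nu}=g_{\mu\nu}+B(\phi)\,\partial_\mu\phi\,\partial_\nu\phi,\qquad \nu=\frac{\sqrt{-\hat g}}{\sqrt{-g}}=\sqrt{1-2BX}. \tag{2.1}
$$

The kinetic term of the biscalar $\phi$ in the matter frame is $\hat X=X/\nu^2$. We study the fixed-determinant theory of [4], called BUG there, with matter coupled universally to $\hat g_{\mu\nu}$:

$$
S=\int d^4x\left[\tfrac12\sqrt{-g}\,R+\sqrt{-\hat g}\,\hat X-\lambda_1(\sqrt{-g}-\varepsilon_1)-\lambda_2(\sqrt{-\hat g}-\varepsilon_2)\right]+S_{\rm m}[\hat g]. \tag{2.2}
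$$

Here $\varepsilon_{1,2}$ are fixed densities. The Stueckelberg completion of [4] reduces to (2.2) in a gauge, so our results apply to it too. That work took $B>0$, and we allow either sign. For $B<0$ light outruns gravity, as in bimetric varying-speed-of-light theories [9].

### 2.2 Matter

Sec. 3 holds for any covariant matter action. In cosmology we take any number of barotropic fluids, with actions [10]

$$
S_I=-\int d^4x\left[\sqrt{-\hat g}\,\rho_I(n_I)+J_I^\mu\partial_\mu\sigma_I\right],\qquad n_I=\frac{(-\hat g_{\mu\nu}J_I^\mu J_I^\nu)^{1/2}}{\sqrt{-\hat g}}. \tag{2.3}
$$

Each has enthalpy $h_I=\rho_I+p_I>0$ and sound speed $0\le c_I^2\le1$. We denote the totals by $\rho,p,h$, and the density of dust by $\rho_d$. On an expanding background, conservation gives

$$
\rho'=-3h,\qquad p'\le0,\qquad h'\le0,\qquad h'+6h\ge3\rho_d. \tag{2.4}
$$

## 3 Integrating the Bimodular Constraints

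With one metric, the Bianchi identity makes the unimodular multiplier a constant. With two, it gives only a balance law, which we now integrate without assuming any symmetry.

### 3.1 The Balance Law with Matter

Every term of (2.2) is diffeomorphism invariant except $\int(\lambda_1\varepsilon_1+\lambda_2\varepsilon_2)$. Dragging the dynamical fields along a compactly supported vector $\xi^\mu$ therefore changes $S$ by $\int\xi^\mu(\varepsilon_1\partial_\mu\lambda_1+\varepsilon_2\partial_\mu\lambda_2)$. When the metric, matter and constraint equations hold, it follows that

$$
\frac{\delta S}{\delta\phi}\,\partial_\mu\phi=\varepsilon_1\left(\partial_\mu\lambda_1+\nu\,\partial_\mu\lambda_2\right). \tag{3.1}
$$

Thus the balance law of [4],

$$
d\lambda_1+\nu\,d\lambda_2=0, \tag{3.2}
$$

is unchanged by matter. Wherever $d\phi\ne0$, it is equivalent to the biscalar equation.

### 3.2 The Function of Integration

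In terms of $\Pi=\lambda_1+\nu\lambda_2$, the balance law reads $d\Pi=\lambda_2\,d\nu$. Near a point with $d\nu\neq0$ we may use $\nu$ as a coordinate, and this equation says that $\Pi$ is independent of the other three. Hence

$$
\Pi=\Pi(\nu),\qquad\lambda_2=\Pi_\nu,\qquad\lambda_1=\Pi-\nu\Pi_\nu, \tag{3.3}
$$

where subscripts denote derivatives. These relations give $\delta[\sqrt{-g}\,\Pi(\nu)]=\lambda_1\delta\sqrt{-g}+\lambda_2\delta\sqrt{-\hat g}$. The field equations are therefore those of the unconstrained theory

$$
S_\Pi=\int d^4x\sqrt{-g}\left[\tfrac12R+\frac X\nu-\Pi(\nu)\right]+S_{\rm m}[\hat g],\qquad\nu=\sqrt{1-2BX}. \tag{3.4}
$$

### 3.3 The Status of the Prescribed Densities

For the converse, consider any volume form and any function $\nu$ with $d\nu\ne0$. In local coordinates $(\nu,x^1,x^2,x^3)$, write the form as $\omega\,d\nu\wedge d^3x$. Replacing $x^3$ by $\int\omega\,dx^3$ sets $\omega=1$.

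Apply this to the pair $(\sqrt{-g},\nu)$ of a solution of (3.4), and to the prescribed pair $(\varepsilon_1,\varepsilon_2/\varepsilon_1)$ near a non-stationary point where the ratio takes the same value. Identifying the two charts gives coordinates in which both constraints hold. With the multipliers (3.3), the solution then solves (2.2). We conclude:

*Wherever $d\nu\neq0$, the solutions of bimodular gravity are locally, up to coordinates, the solutions of the theories (3.4) with arbitrary $\Pi$. The prescribed densities restrict only the range of $\nu$.*

For a flat FLRW universe with slices $\mathbb R^3$ and $\nu'\neq0$, the statement is global. There $\omega=\omega(\nu)$, and the rescaling $x^i\to\omega^{1/3}x^i$ sets $\omega=1$ everywhere. One homogeneous pair $\varepsilon_{1,2}$ with non-stationary ratio thus admits every such cosmology within its range of $\nu$. The profile $\nu(a)$ is part of the solution, just as $\Lambda$ is in unimodular gravity. On compact slices, the four-volume between level sets of $\nu$ is invariant, and the densities must be matched to the solution.

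This also relates the two formulations found to be inequivalent in [4]. The Henneaux–Teitelboim version (BHT) has constant multipliers, so it is locally the sector of BUG in which $\Pi$ is linear.

The closest earlier result is that of Barvinsky, Kolganov and Vikman [11]. In generalised unimodular gravity, they found that the multiplier becomes an on-shell function of the field, multiplying a fixed kinetic function. Here the kinetic function itself arises by integration.

## 4 Cosmology

We now specialise to flat FLRW backgrounds on a compact interval $\ell_{\rm in}\le\ell\le0$, which may begin arbitrarily early. We call a background *regular* if it expands and $\dot\phi$, $B$ and $\nu'$ never vanish. All backgrounds below are regular.

### 4.1 Cosmological Field Equations

In the gauge $\phi=\phi(t)$, the two metrics share their shift $N^i$ and spatial metric $\gamma_{ij}$. Their lapses obey $N^2=\hat N^2+B\dot\phi^2$, and $\nu=\hat N/N$. The action (3.4) becomes

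$$
S_\Pi=\int dt\,d^3x\sqrt\gamma\left[\frac{E_{ij}E^{ij}-E^2}{2N}+\frac N2R^{(3)}+\frac{\dot\phi^2}{2\hat N}-N\,\Pi(\hat N/N)\right]+S_{\rm m}, \tag{4.1}
$$

where $E_{ij}=\frac12\dot\gamma_{ij}-D_{(i}N_{j)}$. On the background we set $\hat N=1$. The matter- and Einstein-frame Hubble rates are then $\hat H=\dot a/a$ and $H=\nu\hat H$. It is convenient to define

$$
Z=1-\nu^2,\qquad s=-\frac{Z'}{2Z}=\frac{\nu\nu'}{Z},\qquad f=\frac1B,\qquad W=-\nu(H^2)'-h. \tag{4.2}
$$

The kinetic term is $\hat X=\frac12\dot\phi^2=Zf/(2\nu^2)$, so that

$$
\nu^2\hat X'=\tfrac12Zf'-2s\hat X. \tag{4.3}
$$

Variation of $\hat N$ gives the Friedmann equation

$$
3H^2=\lambda_1+\frac{\hat X+\lambda_2+\rho}{\nu}. \tag{4.4}
$$

Variation of $a$ gives $-2\dot H=3\nu\hat H^2+\hat X-\lambda_1/\nu-\lambda_2+p$. Eliminating $\lambda_1$ turns this into

$$
W=(1+\nu^2)\hat X+Z(\lambda_2-p). \tag{4.5}
$$

Differentiating (4.4), we find

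$$
-3W=\nu(\lambda_1'+\nu\lambda_2')+Z\lambda_2'+\hat X'-\frac{\nu'}{\nu}(\hat X+\lambda_2+\rho). \tag{4.6}
$$

Subtract (4.6) from the derivative of (4.5), and remove $\hat X'$ and $\lambda_2$ using (4.3) and (4.5). The terms in $\hat X$ cancel, and the balance law becomes equivalent to

$$
\tfrac12Zf'=W'+(3+s)W+Zp'-\frac{\nu'}{\nu}(W+h). \tag{4.7}
$$

These equations can be solved in reverse. Choose any smooth positive $\hat H(\ell)$ and $\nu(\ell)$, with $\nu\ne1$ and $\nu'\ne0$. Integrate (4.7) for $f$, choosing the constant so that $f$ has the sign of $Z$ throughout the interval. Then $\hat X>0$, so $\phi=\int\sqrt{2\hat X}\,dt$ is monotonic and $B=1/f$ is a smooth function of $\phi$. Finally, (4.5) and (4.4) give $\lambda_2$ and $\lambda_1$. By (3.1) and Sec. 3.3, the result solves the full theory. It remains to find out which of these solutions are stable.

### 4.2 Linear Perturbations

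We first show that perturbations of (2.2) may be computed from $S_\Pi$, with $\Pi$ read off from the background. Write $\mu=(\sqrt{-g},\sqrt{-\hat g})$ and $F(\mu)=\mu_1\Pi(\mu_2/\mu_1)$. The invertible redefinition

$$
\tilde\lambda_i=\lambda_i-\int_0^1d\tau\,(\partial_iF)\big(\varepsilon+\tau(\mu-\varepsilon)\big)
$$

gives the exact identity

$$
S=S_\Pi-\int d^4x\sum_i\tilde\lambda_i(\mu_i-\varepsilon_i)+\text{const}. \tag{4.8}
$$

By (3.3), $\tilde\lambda_i=0$ on the background. The quadratic action is therefore that of $S_\Pi$, restricted to $\delta\nu=\delta\sqrt{-g}=0$.

Under a diffeomorphism, these two perturbations shift by $\xi^0\dot\nu$ and $\partial_\mu(\sqrt{-g}\,\xi^\mu)$. Since $\dot\nu\neq0$, at any non-zero wavenumber the restriction determines $\xi^0$ and the longitudinal part of $\xi^i$ uniquely and algebraically. The constraints thus fix the scalar gauge and remove no physical mode. We may evaluate the action in any convenient gauge, and we use that of (4.1).

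For a tensor perturbation $t_{ij}$, the Lagrangian is $\frac18a^3[\nu\,\dot t_{ij}^2-(\partial t_{ij})^2/(\nu a^2)]$. Tensors are therefore stable and, relative to light, travel at

$$
c_T=1/\nu. \tag{4.9}
$$

There are no propagating vector modes. For scalars we set

$$
\hat N=1+\alpha,\quad N_i=\partial_i\psi,\quad\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\quad J_I^0=\sqrt\gamma\,\bar n_I(1+\delta_I),\quad\delta\sigma_I=-\frac{h_I}{\bar n_I}u_I.
$$

After eliminating $J^i$, each fluid Lagrangian is, to the order needed,

$$
-J^0(\dot\sigma-N^i\partial_i\sigma)-\hat N\sqrt\gamma\left[\rho(n)+\frac{n^2}{2h}\gamma^{ij}\partial_i\sigma\,\partial_j\sigma\right],\qquad n=\frac{J^0}{\sqrt\gamma}.
$$

We expand using $\partial N/\partial\hat N=\nu$ and, on the background, $\partial\nu/\partial\hat N=\nu Z$. The background equations remove all terms containing an undifferentiated $\zeta$, leaving

$$
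\begin{aligned}
\frac{\mathcal L_2}{a^3}={}&\tfrac12D\alpha^2-3\nu\theta^2+2\nu\theta\frac{\partial^2\psi}{a^2}+\frac{(\partial\zeta)^2}{\nu a^2}-2\nu\alpha\frac{\partial^2\zeta}{a^2}\\
&-\sum_Ih_I\left[u_I\Big(\dot\delta_I+3\dot\zeta-\frac{\partial^2\psi}{a^2}\Big)+\alpha\delta_I+\tfrac12c_I^2\delta_I^2+\frac{(\partial u_I)^2}{2a^2}\right].
\end{aligned} \tag{4.10}
$$

Here $\theta=\dot\zeta-\nu^2\hat H\alpha$, and

$$
\begin{aligned}
D&=3\nu^3Z\hat H^2+2\hat X-\nu Z(\lambda_1+Z\Pi_{\nu\nu})\\
&=2\hat X+Z(\hat X+\lambda_2+\rho)-\nu Z^2\Pi_{\nu\nu}.
\end{aligned} \tag{4.11}
$$

Variation of $\psi$ imposes $2\nu\theta=-\sum_Ih_Iu_I$, which determines $\alpha$. Substituting it produces a term $(a/H)\,\partial_t(\partial\zeta)^2$, which we integrate by parts using

$$
\frac{d}{dt}\frac aH=\frac a\nu+\frac{a(W+h)}{2\nu^4\hat H^2}.
$$

In the variables $\pi=\zeta/(\nu^2\hat H)$ and $\chi_I=u_I-\pi$, the result is

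$$
\frac{\mathcal L_2}{a^3}=\frac12\left[D\dot\pi^2-W\frac{(\partial\pi)^2}{a^2}\right]+\sum_Ih_I\left[\delta_I\dot\chi_I-\tfrac12c_I^2\delta_I^2-\frac{(\partial\chi_I)^2}{2a^2}\right]+\dots \tag{4.12}
$$

Each omitted term is an undifferentiated $\pi$ or $\chi_I$ multiplied by one of $\pi,\chi_J,\dot\pi,\delta_J$. These terms describe friction, masses and Jeans growth, and do not affect the characteristic speeds.

### 4.3 BUG Speed of Sound

The fluids in (4.12) have their usual actions. Alongside them there is exactly one propagating scalar, whose matter-frame sound speed is $\hat c_s^2=W/D$. We call a background *stable* when it has neither ghost nor gradient instabilities, that is, when

$$
D>0,\qquad W>0. \tag{4.13}
$$

Since the matter-frame form of (3.4) is a Horndeski theory [12], these are instances of the conditions of [13]. As a check, take linear $\Pi$, constant $B$ and no matter. The Einstein-frame speed $c_s^2=\nu^2W/D$ is then

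$$
c_s^2=\nu^2\,\frac{1-BX+\nu^2B\lambda_2}{1+BX+\nu^2B\lambda_2},
$$

which is the BHT result of [4].

In BUG the function $\Pi$ can be eliminated altogether. Inserting (4.3) and $\lambda_2'=\Pi_{\nu\nu}\nu'$ into (4.6) gives

$$
sD=3\nu^2W+\tfrac12Zf'. \tag{4.14}
$$

Combining this with (4.7), we obtain

$$
s(D-W)=W'+3(1+\nu^2)W+Zp'-\frac{\nu'}{\nu}(W+h). \tag{4.15}
$$

Stability is therefore decided by $\hat H(\ell)$, $\nu(\ell)$ and the matter content alone.

## 5 Stability of the Phantom Crossing

We define dark energy from the matter-frame expansion by

$$
\rho_{\rm DE}=3\hat H^2-\rho,\qquad h_{\rm DE}=-\tfrac13\rho_{\rm DE}'=(1+\hat w)\rho_{\rm DE}. \tag{5.1}
$$

A phantom phase has $h_{\rm DE}<0$. Without matter, $\hat w$ is the quantity shown to cross $-1$ in [4].

Any stable crossing is necessarily frame dependent. Indeed, $-(H^2)'=(W+h)/\nu>0$, so the Einstein-frame expansion is never phantom. In vacuum or with dust, the same is true of the biscalar itself, whose Einstein-frame enthalpy is $W/\nu$.

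### 5.1 A Sum Rule for the Speed of Gravity

Let $\eta=\nu^3-1=c_T^{-3}-1$. The definition of $W$ can be rewritten as

$$
W=(1+\eta)h_{\rm DE}+\eta h-\tfrac23\hat H^2\eta'=h_{\rm DE}-\frac{2}{3\hat H}(\eta\hat H^3)'. \tag{5.2}
$$

Integrating $W>0$ between any two instants $\ell_-<\ell_+$, we find that every stable background obeys

$$
(\eta\hat H^3)_--(\eta\hat H^3)_+>\frac12\int_{\ell_-}^{\ell_+}\hat H\,d\rho_{\rm DE}. \tag{5.3}
$$

Growth of the dark energy density thus requires a definite departure of $c_T$ from unity. The device of integrating a gradient condition is borrowed from no-go theorems for bouncing cosmologies [14]. The result is a counterpart, for a universal disformal coupling, of the minimum dark matter mass loss found for coupled quintessence in [15].

### 5.2 Absence of Viable Phantom Crossing for Positive Coupling

For $B>0$ we have $\eta<0$ and $Z>0$. At any instant with $h_{\rm DE}\le0$, the first form of (5.2) shows that $W>0$ requires $\eta'<0$, and hence $s<0$. If $B$ is constant, (4.14) then gives $D=3\nu^2W/s<0$. We conclude:

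*For constant $B>0$, with any matter content and any profile $\nu$, no background is stable at an instant with $h_{\rm DE}\le0$.*

For constant $B$, (4.14) also gives the sound speed in closed form,

$$
c_s^2=-\frac16\frac{d\ln|1-\nu^2|}{d\ln a}. \tag{5.4}
$$

The power law $\nu^2=1-qa^n$ of [4] therefore has $c_s^2=-n/6$. In the notation of that work, $W=\Gamma H_0^2\nu\sqrt{1-\nu^2}/a^3$, so $D=-6\nu^2W/n$. The condition $\Gamma n>0$ found there for a crossing is precisely the condition for the scalar to be a ghost.

A varying positive coupling does not rescue the mechanism. Suppose that $[\ell_-,\ell_+]$ is a stable phantom phase. We have seen that $\eta'<0$ there, and by regularity $\eta$ keeps decreasing afterwards. Since $\eta_-<0$, the sum rule gives, at all later times,

$$
1-c_T^{-3}>\frac{1}{2\hat H_+^3}\int_{\ell_-}^{\ell_+}\hat H\,d\rho_{\rm DE}. \tag{5.5}
$$

When $\hat H$ is decreasing, the right-hand side is at least $\Delta\rho_{\rm DE}/(2\hat H_+^2)$. GW170817 then limits any rise of $\rho_{\rm DE}$ before $z\simeq0.01$ to about $10^{-15}$ of the critical density at $\ell_+$.

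### 5.3 Stable Phantom Crossing for Negative Coupling

For $B<0$, the same decrease of $\eta$ drives $c_T$ towards unity. This reverses the conclusion, and gives our main result:

*Let $\hat H>0$ be any smooth expansion history on $[\ell_{\rm in},0]$, with matter as in Sec. 2.2, and let $\ell_{\rm in}<\ell_1<0$. If $h_{\rm DE}>0$ on $[\ell_1,0]$, then for every $\epsilon>0$ there is a coupling $B(\phi)<0$ and a stable solution of (2.2) with exactly this history and with $1-\epsilon<c_T<1$ on $[\ell_1,0]$. Conversely, if stable solutions with $|c_T-1|<\epsilon$ on $[\ell_1,0]$ exist for every $\epsilon$, then $h_{\rm DE}\ge0$ there.*

Nothing is assumed about $h_{\rm DE}$ before $\ell_1$, so any number of crossings is allowed. The converse follows by letting $\eta\to0$ in (5.3) on each subinterval.

For existence, by Sec. 4.1 we need only find a decreasing $\nu>1$ that satisfies (4.13). Write $\nu^2=1+v^2$, so that $s=-v'/v$. Define $h_t=h+h_{\rm DE}=-(\hat H^2)'$ and $G=W/\nu$. Equations (4.2) and (4.15) become

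$$
G=\nu^2h_t-\frac h\nu+2\hat H^2v^2s, \tag{5.6}
$$

$$
\frac{sD}{\nu}=\nu^2h_t'-\frac{h'+v^2p'}{\nu}+s\Big(h_t-\frac h\nu\Big)+\frac{2v}{\hat H}(\hat H^3vs)'+3(1+\nu^2)G. \tag{5.7}
$$

By continuity, we can choose $\ell_{\rm in}<\ell_a<\ell_b<\ell_1$ with $h_{\rm DE}>0$ on $[\ell_a,0]$. On this interval define $V$ by $V'=-\hat H^{-3}$ and $V(\ell_b)=0$. At $\ell_a$ we have $V>0$ and $\hat H'<0$. We can therefore extend $V$ smoothly to earlier times keeping $-V'/V>\max(0,\hat H'/\hat H)$. Then $V'<0$ everywhere, and $(\hat HV)'<0$ on $[\ell_{\rm in},\ell_a]$.

Set $m=\frac14\min_{[\ell_a,0]}\hat Hh_{\rm DE}>0$. For a large constant $L>m$, define $v>0$ by

$$
v+\frac mL\ln v=LV,\qquad\text{so that}\qquad s=\frac{L|V'|}{v+m/L}>0. \tag{5.8}
$$

We check stability on the two intervals in turn. The positive constants $C_j$ are independent of $L$.

On $[\ell_a,0]$ we have $h_t-h/\nu\ge h_{\rm DE}$, and (5.6) gives $G\ge h_{\rm DE}+2\hat H^2v^2s>0$. Moreover, $\hat H^3vs=Lv/(v+m/L)$, which implies

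$$
\frac{2v}{\hat H}(\hat H^3vs)'=-\frac{2ms}{\hat H}\frac{v^2}{(v+m/L)^2}\ge-\tfrac12s\,h_{\rm DE}.
$$

The second term of (5.7) is non-negative by (2.4). Hence

$$
\frac{sD}{\nu^3}\ge-C_1+s\left(\frac{h_{\rm DE}}{2\nu^2}+6\hat H^2v^2\right)\ge-C_1+C_2\,s(1+v)\ge-C_1+C_3L,
$$

where we used $\nu^{-2}+v^2\ge\frac12(1+v)$. This is positive for large $L$.

On $[\ell_{\rm in},\ell_a]$, $V$ is bounded away from zero. By (5.8), $v/L\to V$ uniformly as $L\to\infty$, together with its first two derivatives. Thus $G/L^2\to-(\hat H^2V^2)'>0$. The last term of (5.7) is then positive and of order $L^4$, whilst the others are $O(L^2)$. Both stability conditions again hold for large $L$.

Finally, on $[\ell_1,0]$ we have $V\le V(\ell_1)<0$. Equation (5.8) gives $v<\exp[-L^2|V(\ell_1)|/m]$, so $c_T\to1$ uniformly there. This completes the proof.

### 5.4 A DESI-like Expansion History

The general construction may make $\nu$ large in the past, and it does not bound the sound speed. We now show that the observed history needs only a mild departure from general relativity. Rounding the DESI+CMB+DESY5 fit [1], we take $w_0=-0.75$, $w_a=-0.85$ and $\Omega_m=0.32$. That is,

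$$
\hat w=-1.6+0.85a,\qquad\frac{\rho_{\rm DE}}{\rho_d}=\frac{17}{8}a^3r(a),\qquad r=a^{1.8}e^{2.55(1-a)}. \tag{5.9}
$$

Radiation is included, subject only to $\rho_r\le10^{-3}\rho_d$ for $a\ge0.72$. The crossing occurs at $a_\star=12/17$, or $z\simeq0.42$, where $r$ takes its maximum value $1.131$.

For $\eta>0$, $\eta'<0$ and $W>0$, equation (5.2) gives $W+h\ge(1+\eta)h_t$. Using this and (2.4) in (4.15), we have $s(D-W)\ge W'+6W-\frac13\eta'h_t$. Substituting (5.2) then yields

$$
s(D-W)\ge\mathcal S\equiv(1+\eta)\,Q\rho_{\rm DE}+3\eta\rho_d+\tfrac43\eta'p_t-\tfrac23\hat H^2\eta''. \tag{5.10}
$$

Here $p_t=p+\hat w\rho_{\rm DE}$ is the total pressure, and

$$
Q=3(1-\hat w^2)+\hat w'=-4.68+9.01a-2.1675a^2
$$

is increasing on $(0,1]$. It suffices to make $W$ and $\mathcal S$ positive. Consider the profile

$$
\nu^3-1=\eta=\begin{cases}0.09,&a\le a_k,\\ \ln^2(0.98/a),&a_k\le a\le0.98,\\ 0,&a\ge0.98,\end{cases}\qquad a_k=0.98\,e^{-0.3}\simeq0.726. \tag{5.11}
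$$

For $a<a_k$, maximising the polynomials gives $-a^3(1+\hat w)<0.023$ and $-a^3Q<0.098$. The maxima lie at $a\simeq0.529$ and $a\simeq0.451$ respectively. With $r<1.14$, we obtain

$$
\frac{W}{\rho_d}>0.09-1.09\times0.056>0,\qquad\frac{\mathcal S}{\rho_d}>0.27-1.09\times0.238>0.
$$

For $a>a_k$ we have $h_{\rm DE}>0$, so $W>0$. Also $p_t<0$, $r\ge1$ and $\eta''\le2$. Writing $\Omega_{\rm DE}=\rho_{\rm DE}/(3\hat H^2)$, there are two ranges to check:

- On $[0.8,1]$, $\Omega_{\rm DE}>0.52$ and $Q>1.14$. Hence $\mathcal S/\hat H^2>1.77-\frac43>0$.
- On $(a_k,0.8]$, $\Omega_{\rm DE}>0.44$, $Q>0.68$, $-\eta'>0.4$ and $-p_t>1.2\hat H^2$. Hence $\mathcal S/\hat H^2>0.89+0.64-\frac43>0$.

The kink at $a_k$ adds a negative delta function to $\eta''$, which only increases $\mathcal S$.

It remains to make the profile regular. Both $W$ and $\mathcal S$ are affine in $(\eta,\eta',\eta'')$ with continuous coefficients, and are positive with a uniform margin on the compact interval. They therefore stay positive when (5.11) is convolved in $\ell$ with a sufficiently narrow positive kernel. They also stay positive when we then add $\epsilon(1-\ell)$, for any sufficiently small $\epsilon>0$.

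The resulting profile has $\eta>0$ and $\eta'<0$, and Sec. 4.1 gives its coupling $B(\phi)<0$ by quadrature. It reproduces (5.9) exactly, with

$$
D>W>0,\qquad0<\hat c_s^2<1,\qquad0.97<c_T<1 \tag{5.12}
$$

throughout. For $z\le0.01$ it has $1-c_T<\epsilon$, so GW170817 is satisfied.

A departure of roughly this size is unavoidable. Apply the sum rule between $a=0.4$ and $a_\star$, where $r$ rises from $0.888$ to $1.131$. In units of today's critical density, $\Delta\rho_{\rm DE}\simeq0.1655$, whilst $3\hat H^2$ falls from $5.60$ to $1.68$. For $B>0$, (5.5) requires $c_T>1.05$ today, which is excluded. For $B<0$ we have $\eta_+>0$, and (5.3) gives

$$
\eta(z=1.5)>\frac{\hat H_+\,\Delta\rho_{\rm DE}}{2\hat H_-^3}>0.024,\qquad\text{so}\qquad c_T(z=1.5)<0.993. \tag{5.13}
$$

## 6 Conclusion and Discussion

We have integrated the constraints of bimodular gravity with matter. Where one volume constraint yields a constant of integration, two yield a function, and the biscalar propagates as a k-essence field whose Lagrangian contains that function. This made it possible to decide which frame-dependent crossings are stable. Those with constant positive coupling never are, and a varying positive coupling conflicts with GW170817. With a negative coupling, every history that is non-phantom at late times has a stable realisation. Late-time luminality permits essentially no others, so the most recent crossing must run in the direction that DESI favours.

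The idea of relaxing $c_T=1$ during an early phantom phase has also been used in Gauss–Bonnet cosmology [16]. Here it comes with the quantitative bound (5.13), which depends on neither $B(\phi)$ nor $\Pi(\nu)$. A prompt electromagnetic counterpart to a gravitational-wave source beyond $z=1.5$ would exclude every stable, regular realisation of (5.9). This distinguishes the mechanism from the luminal models of [7].

The results have limits. The coupling and the function of integration are reconstructed from the history, so neither the crossing nor today's smallness of $1-c_T$ is explained. Stability means the absence of ghost and gradient instabilities in linear theory, and we have not computed the strong-coupling scale. Backgrounds on which $\nu$ is stationary lie outside our analysis.

Agreement with the expansion history is also not a fit to all data. The example of Sec. 5.4 reduces the early cosmological gravitational coupling by about 8%, compensated by the biscalar, and this must be confronted with the CMB, structure growth and local tests. Gravitational Cherenkov bounds [17] would further constrain $c_T<1$ if the theory held at particle-physics momenta, although these lie far above the cutoff expected of dark energy models [18]. The action (4.10) provides the starting point for the cosmological tests.
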